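\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bA}{\mathbb A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
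\newcommand{\into}{\mathbin{\lrcorner}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title{Superposition of monopole clusters and metric asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Kottke and Singer on $\SU(2)$ monopoles on
$\R^3$ which split into clusters separating at comparable rates: there is a gluing map
with a complete asymptotic expansion, and the $L^2$ metric has a complete expansion
whose leading term is a product. The Bogomolny equations for a superposition of clusters
are reduced to a system for Schwartz functions on the individual clusters, which is
solved by a single contraction. The resulting expansions are Taylor series, with no
logarithmic terms.
\end{abstract}

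\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the simplest asymptotic regions of the monopole moduli spaces, those
in which a monopole breaks into clusters whose distances are large and comparable. Kottke
and Singer \cite{KS} constructed these regions by gluing and found the behaviour of the
$L^2$ metric on them. We give an elementary proof of their two main theorems.

A monopole consists of an $\SU(2)$ connection $A$ on $\R^3$ and an adjoint-valued Higgs
field $\Phi$, of finite energy and with $|\Phi|\to1$ at infinity, which solve the
\emph{Bogomolny equations}
\begin{equation}\label{e:bog}
 *F_A=d_A\Phi .
\end{equation}
The norm on $\mathfrak{su}(2)$ is $|\xi|^2=-\frac12\tr\xi^2$. The framed monopoles of
charge $k$ form a manifold $\cM_k$ of dimension $4k$, with a hyperk\"ahler $L^2$ metric
$G_k$ \cite{AH,Ta}. We write $\cM^c_k$ for the submanifold of monopoles centred at the
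origin and $G^c_k$ for its metric. The space $\cM_0$ is a point.

A divergent sequence in $\cM_k$ has a subsequence which separates into clusters
\cite[Prop.~3.8]{AH}. When every cluster has charge $1$, Gibbons and Manton \cite{GM}
proposed a model for the metric, and Bielawski \cite{B1} proved it exponentially accurate.
Bielawski also constructed models for clusters of higher charge from spectral curves,
principally for two clusters \cite{B2}. The description in \cite{KS} is in terms of the
fields and of the moduli spaces of lower charge, and we now recall it.

Fix $N\geq1$ and $k=k_0+\dots+k_N$, with $k_0\geq0$ and $k_j\geq1$ for $j\geq1$. Let
\[
 \cE_N^*=\Big\{\ul\zeta=(\zeta_1,\dots,\zeta_N)\in(\R^3\setminus0)^N:\
 \zeta_i\neq\zeta_j\text{ for }i\ne j,\ \textstyle\sum|\zeta_j|^2=1\Big\},
 \qquad \zeta_0=0 .
\]
The $j$th cluster will be placed at $z_j=\zeta_j/\ve$, with $\ve$ small. Let $H$ be the
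Hopf line bundle over $S^2$, with its invariant connection of curvature
$\frac i2\mathrm{vol}$, and pull it back radially to $\R^3\setminus0$. The lines
$\cL_j=\bigotimes_{i\neq j}H^{k_i}_{\zeta_j-\zeta_i}$ form bundles over $\cE^*_N$, and
the product of their unit circles is the \emph{Gibbons--Manton torus bundle}
$T_{\rm GM}$. The moduli space of \emph{ideal monopoles} is
\[
 \cI=T_{\rm GM}\times_{\mathrm U(1)^{N+1}}
 \big(\cM_{k_0}\times\cM^c_{k_1}\times\dots\times\cM^c_{k_N}\big),
\]
where the circles act on the moduli spaces by rotating the framings.

Expansions in $\ve$ are expressed on the \emph{gluing space} of \cite{KS}. Let $X$ be the
radial compactification of $\R^3$, and put $y=\ve z$ and $x_j=z-z_j$ for $z\in\R^3$. For
$\cU\subset\cI$ open, the gluing space $\cZ$ is the real blow-up of
$X_y\times\cU\times[0,\ve_0)$ along the submanifolds $\{y=\zeta_j,\ \ve=0\}$,
$0\le j\le N$. Its fibres over $\ve>0$ are copies of $X$, whose boundaries sweep out a
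face $B$. A fibre over $\ve=0$ consists of a copy $X_j$ of $X$ for each $j$, with
coordinate $x_j$, and a face $D$ with coordinate $y\neq\zeta_j$.

An ideal monopole $[\ell_0,\dots,\ell_N;m_0,\dots,m_N]$ is represented on such a fibre as
follows. On $X_j$ one puts the monopole $m_j$. On $D$ one puts the Higgs field
$\diag(i,-i)$ and the Dirac connection on $\Lambda\oplus\Lambda^{-1}$, where
$\Lambda_y=\bigotimes_jH^{k_j}_{y-\zeta_j}$ has the tensor product connection. Along
$X_j\cap D$ we have $\Lambda=H^{k_j}\otimes\cL_j$, and the two bundles are identified by
the framing of $m_j$ and the unit vector $\ell_j\in\cL_j$.

The first theorem provides the gluing map.

\begin{thm}\label{t:one}
Every $\iota_0\in\cI$ has a neighbourhood $\cU$ such that, for some $\ve_0>0$, there is a
pair $(A,\Phi)$ on $\cZ$, smooth up to all boundary faces, with the following properties.
\begin{enumerate}
\item[(a)] Its restriction to the fibre over $(\iota,0)$ represents $\iota$.
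\item[(b)] Its restriction to the fibre over $(\iota,\ve)$, $\ve>0$, is a framed monopole
of charge $k$.
\item[(c)] The resulting map $\Psi:\cU\times(0,\ve_0)\to\cM_k$ is a smooth local
diffeomorphism.
\end{enumerate}
\end{thm}

\noindent In particular $\Psi(\iota,\ve)\to\iota$ as $\ve\to0$, and the Taylor series of
$(A,\Phi)$ at the boundary faces are complete asymptotic expansions.

Gluing of monopoles goes back to Taubes \cite[Ch.~IV]{JT}, who treated charge $1$
constituents on $\R^3$. Foscolo \cite{Fo} and Oliveira \cite{Ol} carried it out on other
$3$-manifolds. What distinguishes \cite{KS} is that the charges are arbitrary and the
expansion is complete, and this gives access to the metric.

Trivialize $T_{\rm GM}$ locally and use $z_1,\dots,z_N$ in place of $(\ul\zeta,\ve)$ as
coordinates. The tangent space of $\cU\times(0,\ve_0)$ becomes
\begin{equation}\label{e:split}
 T\cM_{k_0}\oplus\bigoplus_{j=1}^N\big(T\cM^c_{k_j}\oplus\R^3\big).
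\end{equation}
The second theorem describes the metric. We write $\eta$ for the Euclidean metric.

\begin{thm}\label{t:two}
With respect to \eqref{e:split}, the coefficients of $\Psi^*G_k$ are smooth on
$\cU\times[0,\ve_0)$. Thus they have complete asymptotic expansions in $\ve$, and
\[
 \Psi^*G_k=G_{k_0}\oplus\bigoplus_{j=1}^N\big(G^c_{k_j}\oplus2\pi k_j\,\eta\big)+O(\ve).
\]
\end{thm}

These are the two main results of \cite[\S1]{KS}, in a slightly sharper form, since the
expansions obtained there allow powers of $\log\ve$. Smoothness of the metric on a full
compactification was announced by Fritzsch, Kottke and Singer \cite{FKS}, with the proof
deferred to a sequel. We treat only comparable separations, as in \cite{KS}.

\subsection{Overview of the construction}

Far from its centre a monopole has a diagonal part, which decays like a Coulomb field,
and an off-diagonal part, which decays faster than any power. In \S\ref{s:super} we
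superpose clusters by adding their diagonal parts, without cutting them off, and patching
their off-diagonal parts. The curvature of the superposition is the superposition of the
curvatures plus an explicit interaction term $E$. Since diagonal fields commute, every
term of $E$ has a rapidly decreasing factor. Every term also has a factor of size
$(\ve^{-1}+|z|)^{-1}$, and none involves a derivative of the unknowns.

In \S\ref{s:glue} we share $E$ among the clusters by a partition of unity, and require
each cluster to solve the Bogomolny equations with minus its share as a source. The
superposition is then an exact monopole. The system is posed on $N+1$ fixed copies of
$\R^3$, its unknowns are Schwartz functions, and it depends smoothly on $\ve$ down to
$\ve=0$, where it decouples. One contraction solves it, and the smoothness of the fixed
point in $\ve$ is the asymptotic expansion.

In \S\ref{s:metric} we compute the three K\"ahler forms. They can be evaluated without
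gauge fixing, they determine the metric algebraically, and their nondegeneracy shows that
$\Psi$ is a local diffeomorphism. The formal solution, the Coulomb gauge theorem and the
pseudodifferential calculi of \cite{KS} are therefore not needed. Apart from Sobolev and
interior elliptic estimates, we quote only the two classical facts about a single
monopole stated in \S\ref{s:framed}.

Several of the ideas have earlier sources. The geometric setting is that of \cite{KS},
where the vanishing of the quadratic term on diagonal fields is also exploited. The right
inverse in Appendix~\ref{a:linear} is Taubes's \cite{JT}, and the weighted estimate there
follows Agmon's method \cite{Ag}. Solving on the summands and splicing with cutoffs comes
from instanton gluing \cite[\S7.2]{DK}, and coupled systems of this kind are familiar from
\cite{dPKW}. Recovering a hyperk\"ahler metric from its K\"ahler forms is standard
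\cite{HKLR}, and Bielawski compares monopole metrics through their symplectic forms
\cite{B1,B2}. Smoothness of a fixed point on a scale of spaces is a device from centre
manifold theory \cite{VvG}.

\section{The Bogomolny equations on the radial compactification}\label{s:bog}

\subsection{Notation}

Put $\pair x=(1+|x|^2)^{1/2}$, so that $\rho=\pair x^{-1}$ is a boundary defining function
on $X$. The Schwartz space is $\cS=\bigcap_n\rho^nC^\infty(X)$. When we say that a form
lies in a function space, we refer to its Euclidean components. Smooth $1$-forms on $X$
lie in $\rho C^\infty(X)$. Conversely, a $1$-form in $\rho^2C^\infty(X)$ is smooth on $X$
and pulls back to zero on $\pa X$.

We combine $(A,\Phi)$ into a $t$-invariant connection $\bA=A+\Phi\,dt$ on
$\R_t\times\R^3$, with curvature $F=F(\bA)$. Its covariant derivatives are
$\nabla_0=\ad\Phi$ and $\nabla_1,\nabla_2,\nabla_3$. We identify the $1$-form
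$u=u_0\,dt+\sum u_a\,dx^a$ with $\sum u_\mu e_\mu$, where $e_0=1,e_1,e_2,e_3$ is the usual
basis of the quaternions $\bH$, and we identify $\R^3$ with $\im\bH$. For a $2$-form put
$F^+=\sum(F_{0a}+F_{bc})e_a$, summed over cyclic $(abc)$. Then \eqref{e:bog} reads
$F^+=0$. The linearized operator, including the gauge condition, and its adjoint are
\[
 Lu=\sum_\mu(\nabla_\mu u)\bar e_\mu=-d_\bA^*u+(d_\bA u)^+,\qquad
 L^*u=-\sum_\mu(\nabla_\mu u)e_\mu .
\]
They commute with left multiplication by $\bH$, and
\begin{equation}\label{e:expand}
 F^+(\bA+u)=F^+(\bA)+\im Lu+\tfrac12[u\wedge u]^+ .
\end{equation}
For a monopole, multiplying out gives the Weitzenb\"ock formulae
\begin{equation}\label{e:weitz}
 LL^*=\nabla^*\nabla,\qquad L^*L=\nabla^*\nabla+(\text{a term of order zero, bounded by }C|F|).
\end{equation}
We write $\eth=\sum_a\pa_a(\cdot)\bar e_a$ for the flat operator on $\bH$-valued functions.
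Its square is $-\sum\pa_a^2$, with fundamental solution $\Gamma=1/(4\pi|x|)$.

\subsection{Framed moduli space}\label{s:framed}

As in \cite{KS}, a \emph{framed monopole} of charge $k$ is a solution of \eqref{e:bog}
which is smooth on $X$, together with an identification of its boundary value with the
connection on $H^k\oplus H^{-k}$ and the Higgs field $\diag(i,-i)$. The space $\cM_k$ is
the set of isomorphism classes. We use the following facts.
\begin{enumerate}
\item[(F1)] For any monopole, $|[\Phi,d_A\Phi]|$ decays exponentially
\cite[Thm.~IV.10.5]{JT}; see also \cite{Fa}.
\item[(F2)] $\cM_k$ is a smooth manifold of dimension $4k$. Its tangent space at $\bA$ is
the $L^2$ kernel of $L$, and $G_k$ is the $L^2$ inner product. A smooth family of framed
monopoles defines a smooth map to $\cM_k$. The differential of this map sends a variation
$u$ to its projection $[u]$ on the orthogonal complement of $\cG$, the $L^2$ closure of
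$d_\bA C_c^\infty$ \cite{Ta,AH}.
\end{enumerate}

\subsection{Symmetry breaking}\label{s:break}

Fix a framed monopole $\bA^0$ and a trivialization of its bundle over $X$. Choose a ball,
the \emph{core}, containing the zeros of its Higgs field $\Phi^0$, and a smooth section
$\sigma$ of the adjoint bundle which equals $\Phi^0/|\Phi^0|$ outside the core. By (F1)
the smooth form $d_{\bA^0}\sigma$ vanishes to infinite order at $\pa X$, so
$d_{\bA^0}\sigma\in\cS$. For an adjoint-valued form $u$ put
\[
 u^\parallel=\pair{u,\sigma},\qquad u^\perp=u-u^\parallel\sigma .
\]
Let $\cT$ be the space of $u\in L^2$ for which $u^\perp$ and $g=\eth u^\parallel$ are
Schwartz, with the topology of these two Schwartz functions. We show in
Appendix~\ref{a:linear} that $u^\parallel=\eth(\Gamma*g)$ for $u\in\cT$, and that
$\cT\subset\rho^2C^\infty(X)$ continuously.

Outside the core, extend the framing to an isomorphism of the rank $2$ bundle with
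$H^k\oplus H^{-k}$ under which $\sigma=\diag(i,-i)$. In a local frame of $H^k$ pulled back
from $S^2$, any $\bA=\bA^0+u$ with $u\in\cT$ then has the form
\begin{equation}\label{e:normal}
 \bA=(dt+b)\sigma+w,\qquad b=b^0+u^\parallel\in\rho C^\infty(X),\qquad w=w^0+u^\perp\in\cS,
\end{equation}
with $w$ off-diagonal. The decay of $w$ follows from $d_\bA\sigma=[w,\sigma]$, which holds
outside the core, and from $d_\bA\sigma=d_{\bA^0}\sigma+[u^\perp,\sigma]\in\cS$.

Let $|u|_n(x)$ be the $H^n$ norm of $u$ on the unit ball about $x$. For $n\geq2$ define
\[
 \|f\|_n=\|\pair x^nf\|_{H^n},\qquad
 \tn u_n=\|\pair x^nu^\perp\|_{H^{n+1}}+\sup_x\,\pair x\,|u|_{n+1}(x).
\]
The first norm defines a space $\cS_n$, and $\bigcap\cS_n=\cS$. Since $\|f\|_n^2$ is
comparable to $\int\pair x^{2n}|f|_n(x)^2dx$ and $H^n$ of a ball is an algebra,
\begin{equation}\label{e:prod}
 \begin{aligned}
 \|\gamma h\|_{n+1}&\leq C_n\sup_x\big(\pair x|\gamma|_{n+1}(x)\big)\,\|\pair x^nh\|_{H^{n+1}},\\
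 \|\gamma h\|_{n}&\leq C_n\sup_x|\gamma|_{n+1}(x)\,\|\pair x^nh\|_{H^{n+1}}.
 \end{aligned}
\end{equation}
We have $[u\wedge u']=[u^\perp\wedge u']+[u^\parallel\sigma\wedge u'^\perp]$, and so
\begin{equation}\label{e:quad}
 \|[u\wedge u']\|_{n+1}\leq C_n\tn u_n\tn{u'}_n .
\end{equation}
All the linear analysis we need is the following, proved in Appendix~\ref{a:linear}.

\begin{prop}\label{p:linear}
Let $L$ be the operator associated with $\bA^0$.
\begin{enumerate}
\item[(a)] There is a bounded linear map $R:\cS_2\to L^2$ with $LRf=f$.
\item[(b)] If $u\in L^2$ and $Lu\in\cS_n$, $n\geq2$, then
$\tn u_n+\|\eth u^\parallel\|_n\leq C_n(\|Lu\|_n+\|u\|_{L^2})$.
\end{enumerate}
In particular the $L^2$ kernel of $L$ lies in $\cT$, and $R:\cS\to\cT$ is continuous.
\end{prop}

\subsection{The tangent space}

Left multiplication by $e_a$ gives complex structures $I_a$ on $\ker L$, with K\"ahler
forms $\omega_a=G_k(I_a\cdot,\cdot)$. Regarding bilinear forms as maps $T\to T^*$ and using
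$I_1I_2I_3=-1$, we have
\begin{equation}\label{e:recover}
 G_k=\omega_1\,\omega_2^{-1}\,\omega_3 .
\end{equation}

\begin{lem}\label{l:forms}
If $u,u'\in L^2$ solve the linearized equation $\im Lu=\im Lu'=0$, then
$\omega_a([u],[u'])=\int\pair{e_au,u'}$.
\end{lem}

\begin{proof}
Since $Lu$ is real, $L(e_au)=e_aLu$ has no real part, so $d_\bA^*(e_au)=0$ and
$e_au\perp\cG$. Likewise $e_a[u']\perp\cG$. As $u-[u]$ and $u'-[u']$ lie in $\cG$ and
$e_a$ is skew, we may replace first $u'$ by $[u']$ and then $u$ by $[u]$.
\end{proof}

For $k\geq1$ the \emph{centre} $c$ of a monopole is defined by
\[
 |\Phi|=1-\frac k{2|x|}-\frac{k\,c\cdot x}{2|x|^3}+O(|x|^{-3}).
\]
Translations extend smoothly to $X$ and fix $\pa X$. They therefore act isometrically on
$\cM_k$, and they translate $c$. Hence $(z,m)\mapsto m(\cdot-z)$ identifies
$\R^3\times\cM^c_k$ with $\cM_k$. The next lemma is classical \cite[Ch.~2]{AH}; we include
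the computation.

\begin{lem}\label{l:centre}
Under this identification $G_k=2\pi k\,\eta\oplus G_k^c$.
\end{lem}

\begin{proof}
Translation in the direction $e\in\R^3$ has variation $-e\into F=-L^*(e\Phi)$. This lies
in $\ker L$, by \eqref{e:weitz} and the Bianchi identity $\nabla^*\nabla\Phi=0$. Any
$u\in\ker L$ lies in $\cT$, so $u^\parallel=qx|x|^{-3}+O(|x|^{-3})$ for some $q\in\bH$.
The real part of $u^\parallel$ is the variation of $|\Phi|$, so $\im q=\frac k2\,dc(u)$.
Integration by parts over large balls gives
\[
 G_k(u,-e\into F)=4\pi\pair{q,e}=2\pi k\,\pair{dc(u),e}.
\]
Now take $u$ tangent to $\cM_k^c$, and then $u=-e\into F$.
\end{proof}

\section{Superposition on the gluing space}\label{s:super}

\subsection{Gluing space}

Let $\iota_0$ lie over $\ul\zeta^0$. The points $\zeta^0_j/\pair{\zeta^0_j}$ are distinct,
so for a suitable unit vector $\nu$ the smooth function
\[
 \tau:X\to[-1,1],\qquad \tau(y)=\nu\cdot y/\pair y,
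\]
takes distinct values at $\zeta_0^0,\dots,\zeta_N^0$. Cover $[-1,1]$ by relatively open
intervals $J_0,\dots,J_N$ such that $\tau(\zeta_i^0)\notin\ol J_j$ for $i\neq j$. We keep
$\ul\zeta$ in a closed coordinate ball about $\ul\zeta^0$ on which this condition persists.
The bands $\Omega_j=\tau^{-1}(J_j)$ cover $X_y$. Choose a smooth partition of unity
$\theta_j(y)$ and smooth functions $\chi_j(y)$, both supported in $\Omega_j$, with
$\chi_j=1$ on $\supp\theta_j$. Then $\theta_j=\chi_j=1$ near $\zeta_j$.

Our parameters will be $p=(\kappa,\ul\zeta,\ve)$, with $\kappa$ in a closed ball of a
finite-dimensional space and $0\le\ve\leq\ve_0$. Denote the compact parameter space by
$\cP$. Until the end of \S\ref{s:glue}, $\cZ$ means the gluing space over $\cP$, and we
lift $\Omega_j,\theta_j,\chi_j$ to it. Call $h\in C^\infty(\cZ)$ \emph{localized} if it
vanishes to infinite order at $D\cup B$.

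\begin{lem}\label{l:Z}
\begin{enumerate}
\item[(a)] The maps $x_j:\cZ\to X$ are smooth, and send $D$, $B$ and $X_i$, $i\neq j$,
to $\pa X$. In particular a Schwartz function of $x_j$ is localized.
\item[(b)] A smooth function on $\cZ$ has uniformly bounded $z$-derivatives of each order.
\item[(c)] If $h$ is localized, then $\theta_lh$, as a function of $(x_l,p)$, lies in
$C^\infty(\cP;\cS)$ and depends continuously on $h$. Hence $\int h\,dz$ is smooth on $\cP$,
and equals $\sum_l\int_{X_l}h$ at $\ve=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $x=x_l$, $\hat x=x/|x|$ and $r=|y-\zeta_l|=\ve|x|$. Together with $(\kappa,\ul\zeta)$,
the following are coordinates on the part of $\cZ$ over $\ol\Omega_l$:
\[
 (x,\ve)\ \text{ where }|x|\leq2,\qquad
 (|x|^{-1},r,\hat x)\ \text{ where }|x|\geq1,\ r\leq2,\qquad
 (\ve,r^{-1},\hat x)\ \text{ where }r\geq1 .
\]
In each system $x_l\in X$ is smooth. For $j\neq l$, the direction of $x_j$ is that of
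$y-\zeta_j$, and $|x_j|^{-1}=\ve/|y-\zeta_j|$; both are smooth over $\ol\Omega_l$. This
proves (a). The coordinates have bounded $x$-derivatives, which gives (b). Their
derivatives in $(x,\ve)$ are bounded by powers of $\pair x$, while all derivatives of a
localized function in these coordinates are $O(\pair x^{-n})$ for every $n$. The chain
rule gives (c).
\end{proof}

\subsection{Superposition}

The function $\tau$ increases in the direction $\nu$. So for $i\neq j$ one of the two rays
$\zeta_i\pm\R_+\nu$, including its endpoint on $\pa X$, misses $\ol\Omega_j$. The direction
of $x_i$ on $\ol\Omega_j$ therefore omits a fixed point of $S^2$. Pulling back a unit
section of $H$ over the complement of that point gives a unit section $s_{ij}$ of $x_i^*H$
over $\ol\Omega_j$. Put $s_j=\bigotimes_{i\neq j}s_{ij}^{k_i}$.

At $y=\zeta_j$ the section $s_j$ is a unit vector in $\cL_j$. These vectors trivialize
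$T_{\rm GM}$ near $\ul\zeta^0$, and we write $\iota_0=(\ul\zeta^0;m_0^0,\dots,m_N^0)$ in
this trivialization. Represent $m^0_j$ by a framed monopole $\bA^0_j$ on a bundle $P_j$,
and apply \S\ref{s:break} to it, with a subscript $j$ on all the resulting objects. For
small $\ve_0$ the $j$th core, in the coordinate $x_j$, lies at a positive $y$-distance from
$\ol\Omega_i$ for $i\neq j$.

Define an $\SU(2)$ bundle $P$ on $\cZ$ as follows. Over $\Omega_j$ it is $x_j^*P_j$.
Outside the cores it is $\Lambda\oplus\Lambda^{-1}$, where
$\Lambda=\bigotimes_ix_i^*H^{k_i}$. The two are identified by
$x_j^*H^{k_j}\cong\Lambda$, $v\mapsto v\otimes s_j$. The sections $\sigma_j$ fit together
into a section $\sigma$ of $\ad P$. A form $h$ with values in $\ad P_j$ is carried to $P$ by
\[
 T_jh=h^\parallel\sigma+\chi_jh^\perp ,
\]
where we suppress the pull-back by $x_j$. Note that $T_jh=h$ if $h$ is supported in
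$\supp\theta_j$.

Now let $u_j\in C^\infty(\cP;\cT_j)$ and $\bA_j=\bA_j^0+u_j$. Regard $\bA_j$ as a
connection over $X\times\cP$ with no $dp$ component, and pull it back by $(x_j,p)$. In the
notation of \eqref{e:normal}, the \emph{superposition} of the $\bA_j$ is given over
$\Omega_j$ by
\begin{equation}\label{e:super}
 \bA=\bA_j+\beta_j\sigma+\sum_{i\neq j}\chi_iw_i-(1-\chi_j)w_j,\qquad
 \beta_j=\sum_{i\neq j}b_i ,
\end{equation}
where $b_i$ is computed in the frame $s_{ij}^{k_i}$. Outside the cores this is
\begin{equation}\label{e:outside}
 \bA=\Big(dt+\sum_ib_i\Big)\sigma+\sum_i\chi_iw_i ,
\end{equation}
whose diagonal part is the tensor product connection on $\Lambda$. So the definitions
agree on overlaps.

\begin{lem}\label{l:boundary}
The superposition is a smooth pair $(A,\Phi)$ on $\cZ$. Its restriction to $B$ is the
standard boundary value of charge $k$, pulled back from $S^2$. Over $\ve=0$ it is $\bA_j$
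on $X_j$ and the Dirac connection with $\Phi=\sigma$ on $D$, joined by means of $s_j$.
\end{lem}

\begin{proof}
Smoothness follows from Lemma~\ref{l:Z}(a). On $D\cup B$ every $x_i$ lies in $\pa X$, where
$\bA_i$ is the standard boundary value. This gives the Dirac connection on $D$. On $B$ all
the $x_i$ coincide, which gives $H^k\oplus H^{-k}$. Along a fibre $X_j$ we have $\chi_j=1$,
and each $x_i$, $i\neq j$, is a constant point of $\pa X$, so $b_i$ and $w_i$ restrict to
zero.
\end{proof}

\subsection{The interaction term}

The next identity holds on the total space, including the components along $\cP$.

\begin{lem}\label{l:curv}
We have $F(\bA)=\sum_jT_jF(\bA_j)+E$, where
\begin{multline}\label{e:E}
 E=\sum_j\big(d\chi_j\wedge w_j-\chi_j\,\beta_j\wedge d_{\bA_j}\sigma_j\big)\\
 +\frac12\sum_{i\neq j}\chi_i\chi_j[w_i\wedge w_j]
 -\frac12\sum_j(1-\chi_j^2)[w_j\wedge w_j]^\parallel\sigma .
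\end{multline}
\end{lem}

\begin{proof}
Outside its core, $F(\bA_j)$ has diagonal part $db_j\,\sigma+\frac12[w_j\wedge w_j]$ and
off-diagonal part $F(\bA_j)^\perp=dw_j+[(dt+b_j)\sigma\wedge w_j]$. Outside all the cores,
\eqref{e:outside} shows in the same way that $F(\bA)$ has diagonal and off-diagonal parts
\[
 \sum_jdb_j\,\sigma+\frac12\sum_{i,j}\chi_i\chi_j[w_i\wedge w_j],\qquad
 \sum_j\big(\chi_jF(\bA_j)^\perp+d\chi_j\wedge w_j+\chi_j\beta_j\wedge[\sigma,w_j]\big).
\]
Subtracting $\sum T_jF(\bA_j)$ and using $[\sigma,w_j]=-d_{\bA_j}\sigma_j$ gives
\eqref{e:E}.

In the $j$th core, $\chi_j=1$ and the other $\chi_i$ vanish. There
$\bA=\bA_j+\beta_j\sigma$, so
\[
 F(\bA)=F(\bA_j)+d\beta_j\,\sigma-\beta_j\wedge d_{\bA_j}\sigma_j,
\]
while $T_iF(\bA_i)=(db_i+\frac12[w_i\wedge w_i]^\parallel)\sigma$ for $i\neq j$. This again
gives \eqref{e:E}.
\end{proof}

Along a fibre, $E$ is a polynomial of degree $2$ in $u=(u_0,\dots,u_N)$, with no
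derivatives of $u$. Regarding $\theta_lE^+$ as a function of $x_l$, we write
\[
 \theta_lE^+=E_{l,0}+E_{l,1}(u)+E_{l,2}(u,u),
\]
with $E_{l,m}$ symmetric and $m$-linear. The norm of a tuple is the maximum of the norms
of its entries.

\begin{prop}\label{p:E}
Each $E_{l,m}$ is a continuous multilinear map from $(\prod_j\cT_j)^m$ to
$C^\infty(\cP;\cS)$, which vanishes at $\ve=0$. For $n\geq2$ and $\ve>0$, uniformly in $p$,
\begin{equation}\label{e:Eest}
 \|E_{l,m}(u^1,\dots,u^m)\|_{n+1}+\ve^{-1}\|E_{l,m}(u^1,\dots,u^m)\|_n
 \leq C_n\prod_{i=1}^m\tn{u^i}_n .
\end{equation}
The estimate holds whenever the right side is finite.
\end{prop}

\begin{proof}
Each term of \eqref{e:E} is a product of two factors $\gamma$ and $h$. Here $h$ is $w_j$
or $d_{\bA_j}\sigma_j$, and $\gamma$ is one of
\begin{equation}\label{e:gamma}
 d\chi_j,\qquad \chi_jb_i\ \ (i\neq j),\qquad \chi_i\chi_jw_i\ \ (i\neq j),\qquad
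 (1-\chi_j^2)w_j .
\end{equation}
Both factors are affine in $u$. We estimate their constant parts; the same bounds hold for
the linear parts with a factor $\tn u_n$. Changes of frame and cutoffs are smooth on
$\cZ$, so by Lemma~\ref{l:Z}(b) they affect only the constants.

By \S\ref{s:break}, $\|\pair{x_j}^nh\|_{H^{n+1}}\leq C$, and the local $H^{n+1}$ norms of
$b_i$ and $w_i$ are at most $C\pair{x_i}^{-1}$. Wherever $y$ stays away from $\zeta_i$, the
distance $|x_i|=|y-\zeta_i|/\ve$ is comparable to $\ve^{-1}+|z|$. The cutoffs in the last
three expressions in \eqref{e:gamma} confine each field to such a region. Also $\chi_j$ is
a smooth function of $y\in X$, so $d\chi_j$ and its derivatives are $O(\ve/\pair y)$. In
all four cases, therefore,
\[
 |\gamma|_{n+1}(z)\leq\frac C{\ve^{-1}+|z|}\leq C'\min\big(\ve,\pair{x_l}^{-1}\big).
\]
On $\supp\theta_l$ we have $\pair{x_l}\leq C\pair{x_j}$ for every $j$. Now \eqref{e:Eest}
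follows from \eqref{e:prod}.

If $u\in\prod\cT_j$, then $\gamma$ is smooth on $\cZ$ and $h$ is localized, both depending
continuously on $u$. Lemma~\ref{l:Z}(c) gives the first assertion, and \eqref{e:Eest} shows
that the value at $\ve=0$ is zero.
\end{proof}

\section{Parameterized gluing}\label{s:glue}

Take $\kappa=(\kappa_0,\dots,\kappa_N)$ with $\kappa_j\in\ker L_j=T_{m^0_j}\cM_{k_j}$.

\begin{prop}\label{p:solve}
If $\ve_0$ and the ball containing $\kappa$ are small enough, there are
$u_j\in C^\infty(\cP;\cT_j)$ such that $\bA_j=\bA_j^0+u_j$ satisfy
\begin{equation}\label{e:system}
 F^+(\bA_j)=-\theta_jE^+,\qquad j=0,\dots,N .
\end{equation}
At $\ve=0$, $\bA_j$ is a framed monopole which depends only on $\kappa_j$, and
$\kappa_j\mapsto[\bA_j]$ is a chart of $\cM_{k_j}$ about $m_j^0$.
\end{prop}

\begin{proof}
Put $u_j=\kappa_j+R_jf_j$, where $f_j$ takes values in $\im\bH\otimes\ad P_j$. By
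\eqref{e:expand}, the system becomes the fixed point equation
\[
 f_j=-\tfrac12[u_j\wedge u_j]^+-\theta_jE^+,\qquad\text{that is,}\qquad
 f=\cN_0(p)+\cN_1(p)f+\cN_2(p)(f,f).
\]
Proposition~\ref{p:linear} gives $\tn{R_jf_j}_n\leq C_n\|f_j\|_n$ and
$\tn{\kappa_j}_n\leq C_n|\kappa_j|$. Together with \eqref{e:quad} and
Proposition~\ref{p:E}, it yields the following.
\begin{enumerate}
\item[(i)] For $n\geq2$, $\cN_m(p)$ is bounded from $(\cS_n)^m$ to $\cS_{n+1}$, uniformly
in $p$.
\item[(ii)] $\cN_m$ is a continuous multilinear map $\cS^m\to C^\infty(\cP;\cS)$.
\item[(iii)] On $\cS_2$ we have $\|\cN_0\|\leq C(|\kappa|^2+\ve)$,
$\|\cN_1\|\leq C(|\kappa|+\ve)$ and $\|\cN_2\|\leq C$.
\end{enumerate}
After shrinking $\cP$, Lemma~\ref{l:fixed} gives a unique small solution $f(p)$, and
$f\in C^\infty(\cP;\cS)$. Hence $u_j\in C^\infty(\cP;\cT_j)$.

At $\ve=0$ the term $\theta_jE^+$ vanishes and the equations decouple. So $\bA_j$ is a
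monopole, and by uniqueness it depends only on $\kappa_j$. It has the same boundary value
as $\bA_j^0$, since $u_j\in\rho^2C^\infty(X)$. Finally $\|f\|_2=O(|\kappa|^2)$ at $\ve=0$,
so the differential of $\kappa_j\mapsto[\bA_j]$ at $0$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}(a) and (b)]
Let $\bA$ be the superposition of these $\bA_j$. By Lemma~\ref{l:curv} and
\eqref{e:system}, on each fibre with $\ve>0$,
\[
 F^+(\bA)=E^+-\sum_jT_j(\theta_jE^+)=E^+-\sum_j\theta_jE^+=0 .
\]
For $j\geq1$, restrict $\kappa_j$ to the submanifold on which $m_j=[\bA_j]|_{\ve=0}$ is
centred. Then $(\ul\zeta;m_0,\dots,m_N)$ ranges over a neighbourhood $\cU$ of $\iota_0$ in
$\cI$. Lemma~\ref{l:boundary} gives the smoothness on $\cZ$, the framing, and the value at
$\ve=0$. By (F2), $\Psi$ is smooth.
\end{proof}

\section{The metric}\label{s:metric}

From now on $\cP$ denotes the parameter space with the centring conditions imposed, and
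$\cZ$ the gluing space over it. Let $V$ be one of the vector fields which frame
\eqref{e:split}: a coordinate field on a factor $\cM_{k_0}$ or $\cM^c_{k_j}$, or a field
$\pa/\pa z_j^a$. Put $\dot z_j=Vz_j$, a constant vector, with $\dot z_0=0$. Since
$\ve=(\sum|z_j|^2)^{-1/2}$ and $\zeta_j=\ve z_j$, the field $V$ is smooth on $\cP$, and
$V\ve$ is $\ve^2$ times a smooth function. The fields $\pa/\pa z_j^a$ vanish at $\ve=0$.

For $\ve>0$, lift $V$ to $\cZ$ with $z$ held fixed. The restriction $\dot\bA$ of
$V\into F(\bA)$ to a fibre is the variation of the monopole in a gauge which is parallel
along $V$. By Lemma~\ref{l:boundary} such a gauge preserves the framing, so
$[\dot\bA]=d\Psi(V)$. Lemma~\ref{l:curv} gives
\begin{equation}\label{e:var}
 \dot\bA=\sum_jT_j\dot\bA_j+V\into E,\qquad \dot\bA_j=Vu_j-\dot z_j\into F(\bA_j).
\end{equation}
At $\ve=0$, $\dot\bA_j$ is the variation of the translated monopole $m_j(\cdot-z_j)$. Thus
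$V\mapsto([\dot\bA_j])_j$ is there the isomorphism of \eqref{e:split} with
$\bigoplus_jT\cM_{k_j}$ which appears in Lemma~\ref{l:centre}.

\begin{lem}\label{l:var}
We have $\dot\bA_j\in C^\infty(\cP;\cT_j)$. The form $V\into E$ is localized and vanishes
on each $X_l$.
\end{lem}

\begin{proof}
The term $Vu_j$ is covered by Proposition~\ref{p:solve}. By \eqref{e:normal},
$F(\bA_j)^\perp$ is Schwartz and $\phi=F(\bA_j)^\parallel$ lies in $\rho^2C^\infty(X)$.
Moreover $d\phi=\pair{F(\bA_j)\wedge d_{\bA_j}\sigma_j}$ is Schwartz, and so is $\phi^+$,
by \eqref{e:system}. The imaginary part of $\eth(\dot z_j\into\phi)$ is
$(\dot z_j\cdot\pa)\phi^+-(\dot z_j\into d\phi)^+$. Its real part is a component of
$d^*\phi$, which is a combination of $d\phi$ and first derivatives of $\phi^+$. Hence
$\eth(\dot z_j\into\phi)$ is Schwartz. All these functions depend smoothly on $p$.

For the second claim, write each term of $E$ as a product of $\gamma$ and $h$, as in the
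proof of Proposition~\ref{p:E}. On a $1$-form pulled back by $x_i$, contraction with $V$ is
contraction with $-\dot z_i$. Also $V\chi_j=\ve^{-1}(V\ve)\,y\cdot\pa_y\chi_j$. So $\gamma$
and $V\into\gamma$ are smooth on $\cZ$ and $O(\ve)$, while $h$ and $V\into h$ are localized.
\end{proof}

Let $V'$ be a second field of the frame, and mark the objects attached to it with a prime.

\begin{prop}\label{p:forms}
The function $(\Psi^*\omega_a)(V,V')$ extends smoothly to $\cP$. At $\ve=0$ it equals
$\sum_j\omega_a([\dot\bA_j],[\dot\bA_j'])$.
\end{prop}

\begin{proof}
Put $c_j=\dot\bA_j^\parallel$ and $c=\sum_jc_j(x_j)$. By \eqref{e:var} and
Lemma~\ref{l:var}, $\dot\bA-c\sigma$ is localized. On $X_l$ we have $\dot\bA=\dot\bA_l$
and $c=c_l$. Since $|\sigma|=1$ outside the cores, the function
\[
 h=\pair{e_a\dot\bA,\dot\bA'}-\pair{e_ac,c'}
\]
is localized. Lemma~\ref{l:forms} gives
\begin{equation}\label{e:three}
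 (\Psi^*\omega_a)(V,V')=\int h+\sum_j\int\pair{e_ac_j,c_j'}
 +\sum_{i\neq j}\int\pair{e_ac_i(z-z_i),c_j'(z-z_j)} .
\end{equation}
The first term is smooth on $\cP$ by Lemma~\ref{l:Z}(c), and the second because
$c_j\in C^\infty(\cP;L^2)$. At $\ve=0$ they add up to
$\sum_j\int\pair{e_a\dot\bA_j,\dot\bA_j'}$, which is the asserted value by
Lemma~\ref{l:forms}.

Since $c_j=\eth(\Gamma*\eth c_j)$, each term of the last sum is a linear combination of
integrals
\[
 \int(\pa_\alpha\Gamma*g)(z-z_i)\,(\pa_\beta\Gamma*g')(z-z_j)\,dz=(K*g'')(z_i-z_j),
\]
with $g,g'\in C^\infty(\cP;\cS)$. Here, by Fubini's theorem,
\[
 K(x)=\int\pa_\alpha\Gamma(z-x)\,\pa_\beta\Gamma(z)\,dz,\qquad
 g''(x)=\int g(v)g'(v+x)\,dv .
\]
The integral defining $K$ converges absolutely for $x\neq0$. It is homogeneous of degree
$-1$ and transforms as a tensor under rotations, so it is smooth away from $0$. As
$g''\in C^\infty(\cP;\cS)$, Lemma~\ref{l:multipole} shows that $K*g''$ is a smooth family
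in $\rho C^\infty(X)$. Its value at $(\zeta_i-\zeta_j)/\ve$ is therefore smooth on $\cP$
and zero at $\ve=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}(c) and Theorem~\ref{t:two}]
At $\ve=0$ the three forms $\Psi^*\omega_a$ are the K\"ahler forms of
$\prod_j\cM_{k_j}$. After shrinking $\cU$ and $\ve_0$ they are nondegenerate everywhere,
so $d\Psi$ is injective. The dimension of \eqref{e:split} is $4k$, so $\Psi$ is a local
diffeomorphism. By \eqref{e:recover},
\[
 \Psi^*G_k=(\Psi^*\omega_1)(\Psi^*\omega_2)^{-1}(\Psi^*\omega_3).
\]
This is smooth up to $\ve=0$, where it equals $\bigoplus_jG_{k_j}$.
Lemma~\ref{l:centre} puts the latter in the stated form.
\end{proof}

\begin{rmk}
The splitting \eqref{e:split} can also be defined by another local trivialization of
$T_{\rm GM}$, or by its natural connection as in \cite{KS}. This adds to $\pa/\pa z_j^a$ a
combination of generators of the circle actions. The coefficients are smooth $1$-forms on
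$\cE_N^*$ evaluated on $\pa/\pa z_j^a$, so they are smooth and $O(\ve)$.
Theorem~\ref{t:two} is unaffected.
\end{rmk}

\appendix

\section{Linear analysis}\label{a:linear}

We begin with the multipole expansion.

\begin{lem}\label{l:multipole}
Let $K$ be smooth on $\R^3\setminus0$ and homogeneous of degree $-d$, where $d=1$ or $2$.
Then $g\mapsto K*g$ is continuous from $\cS$ to $\rho^dC^\infty(X)$, and
$K*g=K\int g+O(|x|^{-d-1})$.
\end{lem}

\begin{proof}
Only large $x$ needs discussion. Put $s=|x|^{-1}$ and $\hat x=sx$. Let $\psi$ be a smooth
function supported in $|v|<\frac12$ and equal to $1$ near $0$. Then
\[
 (K*g)(x)=s^d\int K(\hat x-sv)\psi(sv)g(v)\,dv+(K*g_s)(x),\qquad g_s(v)=(1-\psi(sv))g(v).
\]
Differentiation under the integral shows that the integral is smooth in $(s,\hat x)$ up to
$s=0$, where it equals $K(\hat x)\int g$. Every Schwartz seminorm of $g_s$ and of its
$s$-derivatives is $O(s^n)$ for all $n$. So the second term decreases rapidly with all its
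derivatives. Each of these estimates uses finitely many seminorms of $g$.
\end{proof}

Suppose that $v\in L^2$ is $\bH$-valued and that $g=\eth v$ lies in $\cS_2$. Then $g$ is
integrable and $|g|\leq C\pair x^{-2}\|g\|_2$. We claim that
\begin{equation}\label{e:newton}
 v=\eth(\Gamma*g),\qquad |v|\leq C\pair x^{-1}\|g\|_2 .
\end{equation}
The bound holds for $\eth(\Gamma*g)$, because
$\int|x-x'|^{-2}\pair{x'}^{-2}dx'\leq C\pair x^{-1}$. The difference $v-\eth(\Gamma*g)$ is
annihilated by $\eth$, so it is harmonic. Its averages over unit balls tend to zero at
infinity, so it vanishes. Together with Lemma~\ref{l:multipole}, this proves the assertions
about $\cT$ made in \S\ref{s:break}.

\begin{proof}[Proof of Proposition~\ref{p:linear}]
(a) For $v\in C_c^\infty$, the Sobolev and Kato inequalities and \eqref{e:weitz} give
$\|v\|_{L^6}\leq C\|\nabla v\|_{L^2}=C\|L^*v\|_{L^2}$. Since $\cS_2\subset L^{6/5}$,
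\[
 \Big|\int\pair{f,v}\Big|\leq C\|f\|_2\,\|L^*v\|_{L^2}.
\]
By the Riesz theorem there is a unique $u$ in the closure of $L^*C_c^\infty$ such that
$\int\pair{u,L^*v}=\int\pair{f,v}$ for all $v$. Put $Rf=u$.

(b) Write $M=\|Lu\|_n+\|u\|_{L^2}$. The operator $L$ differs from $\eth$ by a term of order
zero whose derivatives are all bounded, so $\|u\|_{H^{n+1}}\leq CM$. By the Leibniz rule,
\[
 \eth u^\parallel-(Lu)^\parallel\qquad\text{and}\qquad L(u^\perp)-(Lu)^\perp
\]
are linear in $u$, of order zero, with coefficients which are multiples of the Schwartz
form $d_{\bA^0}\sigma$. Hence
\begin{equation}\label{e:parts}
 \|\eth u^\parallel\|_n+\|L(u^\perp)\|_n\leq CM .
\end{equation}
The bound \eqref{e:newton} and the interior estimate for $\eth$ now give
$|u^\parallel|_{n+1}(x)\leq CM\pair x^{-1}$.

It remains to bound $u^\perp$. Let $w\in H^1$ be orthogonal to $\sigma$ outside the core,
so that $|\nabla_0w|=2|\Phi^0||w|$ there. Since $|\Phi^0|\to1$ and $F\to0$ at infinity, the
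second formula in \eqref{e:weitz} gives, for a fixed ball $Q$,
\[
 \|w\|_{L^2}\leq\|Lw\|_{L^2}+C\|w\|_{L^2(Q)} .
\]
Apply this to $w=\mu u^\perp$, where $\mu=\min\{(2n+|x|)^n,\lambda\}$. We have
$|d\mu|\leq\frac12\mu$, and so
\[
 \tfrac12\|\mu u^\perp\|_{L^2}\leq\|\mu L(u^\perp)\|_{L^2}+C_n\|u\|_{L^2}.
\]
Letting $\lambda\to\infty$ and using \eqref{e:parts}, we obtain
$\|\pair x^nu^\perp\|_{L^2}\leq CM$. The operator $\pair x^nL\pair x^{-n}$ again differs
from $\eth$ by a term of order zero with bounded derivatives. The elliptic estimate for it
gives $\|\pair x^nu^\perp\|_{H^{n+1}}\leq CM$.
\end{proof}

\section{Fixed points}\label{a:fixed}

Here $\cP$ is a product of closed balls and intervals.

\begin{lem}\label{l:fixed}
Let $\cN(p,f)=\cN_0(p)+\cN_1(p)f+\cN_2(p)(f,f)$, with $\cN_2$ symmetric, satisfy conditions
{\rm(i)} and {\rm(ii)} in the proof of Proposition~\ref{p:solve}. Suppose that, on $\cS_2$,
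\[
 \|\cN_0\|\leq\delta/2,\qquad\|\cN_1\|\leq1/4,\qquad\|\cN_2\|\leq1/(8\delta)
\]
for some $\delta>0$. Then $f=\cN(p,f)$ has a unique solution $f(p)$ with
$\|f(p)\|_2\leq\delta$. It satisfies $\|f(p)\|_2\leq2\|\cN_0(p)\|_2$, and
$f\in C^\infty(\cP;\cS)$.
\end{lem}

\begin{proof}
The map $\cN(p,\cdot)$ preserves the ball $\|f\|_2\leq\delta$ and has Lipschitz constant
$\frac12$ on it. This gives existence, uniqueness and the bound. By (i) and induction on
$n$, $\|f(p)\|_n\leq C_n$ for all $n$ and $p$.

For $p,q\in\cP$ define
\[
 K_{pq}h=\cN_1(p)h+\cN_2(p)(f(p)+f(q),h).
\]
This operator has norm at most $\frac12$ on $\cS_2$, and is uniformly bounded from $\cS_n$
to $\cS_{n+1}$. If $h=K_{pq}h+r$, then
\[
 \|h\|_2\leq2\|r\|_2,\qquad\|h\|_{n+1}\leq C_n\|h\|_n+\|r\|_{n+1}.
\]
So $(1-K_{pq})^{-1}$ is bounded on every $\cS_n$, uniformly in $p$ and $q$. Subtracting the
equations at $p$ and $q$ gives
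\begin{equation}\label{e:diff}
 f(p)-f(q)=(1-K_{pq})^{-1}\big(\cN(p,f(q))-\cN(q,f(q))\big).
\end{equation}
By (ii), $f$ is therefore Lipschitz in every norm $\|\cdot\|_n$.

The uniform bounds and the identity
\[
 (1-K)^{-1}-(1-K')^{-1}=(1-K)^{-1}(K-K')(1-K')^{-1}
\]
show, by induction on $l$, that $(1-K)^{-1}r$ is a $C^l$ family in $\cS$ whenever $K$ and
$r$ are $C^l$ families. The case $l=0$, applied to the difference quotients of
\eqref{e:diff}, shows that $f$ is $C^1$, with
\[
 \pa_pf=(1-K_{pp})^{-1}(\pa_p\cN)(p,f).
\]
If $f$ is $C^l$, then by (ii) so is the right side, and $f$ is $C^{l+1}$.
\end{proof}

\begin{thebibliography}{dPKW}

\bibitem[Ag]{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of
second-order elliptic equations}, Princeton University Press, 1982.

\bibitem[AH]{AH} M. Atiyah and N. Hitchin, \emph{The geometry and dynamics of magnetic
monopoles}, Princeton University Press, 1988.

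\bibitem[B1]{B1} R. Bielawski, \emph{Monopoles and the Gibbons--Manton metric}, Comm. Math.
Phys. \textbf{194} (1998), 297--321.

\bibitem[B2]{B2} R. Bielawski, \emph{Monopoles and clusters}, Comm. Math. Phys.
\textbf{284} (2008), 675--712.

\bibitem[dPKW]{dPKW} M. del Pino, M. Kowalczyk and J. Wei, \emph{Concentration on curves
for nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. \textbf{60} (2007),
113--146.

\bibitem[DK]{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The geometry of
four-manifolds}, Oxford University Press, 1990.

\bibitem[Fa]{Fa} D. Fadel, \emph{Asymptotics of finite energy monopoles on AC
$3$-manifolds}, arXiv:2112.00063.

\bibitem[Fo]{Fo} L. Foscolo, \emph{A gluing construction for periodic monopoles},
arXiv:1411.6951.

\bibitem[FKS]{FKS} K. Fritzsch, C. Kottke and M. Singer, \emph{Monopoles and the Sen
conjecture: Part I}, arXiv:1811.00601.

\bibitem[GM]{GM} G. W. Gibbons and N. S. Manton, \emph{The moduli space metric for
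well-separated BPS monopoles}, Phys. Lett. B \textbf{356} (1995), 32--38.

\bibitem[HKLR]{HKLR} N. J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v cek,
\emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108} (1987),
535--589.

\bibitem[JT]{JT} A. Jaffe and C. Taubes, \emph{Vortices and monopoles}, Birkh\"auser, 1980.

\bibitem[KS]{KS} C. Kottke and M. Singer, \emph{Partial compactification of monopoles and
metric asymptotics}, Mem. Amer. Math. Soc. \textbf{280} (2022), no.~1383;
arXiv:1512.02979.

\bibitem[Ol]{Ol} G. Oliveira, \emph{Monopoles on AC $3$-manifolds}, J. London Math. Soc.
\textbf{93} (2016), 785--810.

\bibitem[Ta]{Ta} C. H. Taubes, \emph{Stability in Yang--Mills theories}, Comm. Math. Phys.
\textbf{91} (1983), 235--263.

\bibitem[VvG]{VvG} A. Vanderbauwhede and S. A. van Gils, \emph{Center manifolds and
contractions on a scale of Banach spaces}, J. Funct. Anal. \textbf{72} (1987), 209--224.

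\end{thebibliography}

\end{document}
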